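# Bounded-degree minor-free graphs reduce to surfaces: a short proof of the treewidth-3 product structure theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dujmović, Hickingbotham, Morin and Wood proved that every bounded-degree graph excluding a fixed minor is contained in $H\boxtimes P\boxtimes K_c$, where $H$ has treewidth at most 3, $P$ is a path and $c$ is bounded. We give a short proof, which also makes $H$ planar. We show that such a graph has a partition into parts of bounded size whose quotient consists of bounded-genus graphs joined by bridges. The theorem then follows from the known product structure of graphs on surfaces.

## 1. Introduction

Graphs are finite and simple unless stated otherwise. We write $\boxtimes$ for the strong product, and $G\subseteq G'$ if $G$ is isomorphic to a subgraph of $G'$. *Genus* always means Euler genus.

### Previous results

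Dujmović, Joret, Micek, Morin, Ueckerdt and Wood [2] proved that every planar graph is contained in $H\boxtimes P\boxtimes K_3$ for some path $P$ and some planar graph $H$ of treewidth at most 3. Distel, Hickingbotham, Huynh and Wood [3] extended this to every fixed surface, with a larger clique factor.

For $K_t$-minor-free graphs of maximum degree $\Delta$, Dujmović, Esperet, Morin, Walczak and Wood [4] obtained a product $H\boxtimes P\boxtimes K_c$ in which $\operatorname{tw}(H)$ and $c$ are bounded in terms of $t$ and $\Delta$. Combined with a theorem of Illingworth, Scott and Wood [5], this gives $\operatorname{tw}(H)\le t-2$. Recently, Dujmović, Hickingbotham, Morin and Wood [1] obtained the absolute bound 3. Their main theorem is the following statement without the word "planar".

**Theorem 1.** *For every graph $X$ and integer $\Delta\ge 0$ there is an integer $c\ge 1$ such that every $X$-minor-free graph $G$ of maximum degree at most $\Delta$ satisfies $G\subseteq H\boxtimes P\boxtimes K_c$ for some planar graph $H$ of treewidth at most $3$ and some path $P$.*

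The proof in [1] is the only earlier one that I know of. It uses a refined Graph Minor Structure Theorem [7], layered partitions of graphs on surfaces with vortices [2], a lemma on homotopic paths, and a partition theorem for bounded-treewidth graphs with no $K_{3,n}$-subdivision [8]. It cleans the tree-decomposition, cuts it into "curtains", and excludes $K_{3,n}$-subdivisions from a quotient of each curtain by a long topological argument. It then glues the curtains together while controlling both the layering and the treewidth.

### What is new

Let $\mathcal J_g$ be the class of graphs in which every 2-edge-connected subgraph has genus at most $g$. Such a graph consists of graphs of genus at most $g$ joined by bridges. We deduce Theorem 1 from the following structure theorem, which to my knowledge is new.

**Theorem 2.** *For every graph $X$ and integer $\Delta\ge0$ there are integers $g$ and $c'$ such that every $X$-minor-free graph $G$ of maximum degree at most $\Delta$ satisfies $G\subseteq J\boxtimes K_{c'}$ for some $J\in\mathcal J_g$.*

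So, up to a bounded blow-up, vortices and apex vertices disappear and clique-sums become bridges. The proof consists of a lemma about linearly ordered graphs, which removes the vortices (Section 3), and one induction, which handles the apex vertices and clique-sums (Section 4). Neither involves layerings or the treewidth of a quotient.

The proof of Theorem 1 quotes two theorems: the Graph Minor Structure Theorem in its standard form, and the surface theorem of [3]. The latter says nothing about vortices, apex vertices or clique-sums. It is proved by cutting the surface open along shortest paths and applying the planar argument of [2], a step that also underlies the layered partitions used in [1]. We use no lemma of [1], and none of the four tools listed above.

The planarity of $H$ is also new. It improves the $O(r^4)$ bound on weak colouring numbers in [1] to $O(r^3\log r)$ (Section 6).

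**Sources of ideas.** Both recursions below put all neighbours of an earlier part into a single new part. This device comes from the tree-partition argument in Ding and Oporowski [9], and a form of it appears in [1]. That torsos can be taken to have bounded degree was observed in [4]. Closing a set of nodes under lowest common ancestors is a standard tool; see [10].

## 2. Preliminaries

A *partition* $\mathcal P$ of a graph $G$ is a partition of $V(G)$ into non-empty *parts*. Its *width* is the largest size of a part. Two distinct parts are *adjacent* if an edge of $G$ joins them; this defines the *quotient* graph $G/\mathcal P$. If $\mathcal P$ has width at most $c$, then $G\subseteq (G/\mathcal P)\boxtimes K_c$.

We use three standard facts about genus. It does not increase under taking minors, it is subadditive under disjoint union, and adding an edge increases it by at most 2.

Let $(B_x:x\in V(T))$ be a tree-decomposition of $G$. The *adhesion set* of an edge $xy$ of $T$ is $B_x\cap B_y$. The *torso* at $x$ is obtained from $G[B_x]$ by making $B_x\cap B_y$ a clique for each neighbour $y$ of $x$.

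A graph $F$ is *$k$-nearly embeddable* if $F=F_0\cup F_1\cup\dots\cup F_p$, where $F_0$ is embedded in a surface $\Sigma$ of genus at most $k$, the *vortices* $F_1,\dots,F_p$ are pairwise vertex-disjoint, and there are pairwise disjoint closed discs $D_1,\dots,D_p$ in $\Sigma$ such that for each $i\ge1$:

- $D_i$ meets the drawing of $F_0$ exactly in the vertices $x_1,\dots,x_n$ of $V(F_0)\cap V(F_i)$, which lie on the boundary of $D_i$ in this order;
- $F_i$ has a path-decomposition $(W_1,\dots,W_n)$ with $x_j\in W_j$ and $|W_j|\le k$ for each $j$.

**Theorem A** (Robertson and Seymour [6]). *For every graph $X$ there is an integer $k\ge1$ such that every $X$-minor-free graph has a tree-decomposition in which every adhesion set has size at most $k$, and every torso becomes $k$-nearly embeddable after deleting at most $k$ vertices (its apex vertices).*

The adhesion bound is sometimes left out of this statement. It follows after increasing $k$, because adhesion sets are cliques in the torsos, and these cliques have bounded size [11, Lemma 21].

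**Theorem B** (Distel, Hickingbotham, Huynh and Wood [3, Theorem 3]). *Every graph of genus at most $g$ is contained in $H\boxtimes P\boxtimes K_{\max\{2g,3\}}$ for some planar graph $H$ of treewidth at most $3$ and some path $P$.*

## 3. Removing vortices

For integers $k,d\ge1$, put
$$w(k,d):=2(2kd+2)^{k+1}.$$

Consider a graph whose vertex set is linearly ordered. An edge $uv$ *passes over* a vertex $z$ if $u<z<v$. An *interval* is a non-empty set of consecutive vertices. A partition is *non-crossing* if there are no vertices $u<v<u'<v'$ with $u,u'$ in one part and $v,v'$ in another.

**Lemma 3.** *Let $F$ be a graph of maximum degree at most $d$ whose vertex set is linearly ordered. Suppose that for each vertex $z$, some set of at most $k$ vertices meets every edge that passes over $z$. Then $F$ has a non-crossing partition of width at most $w(k,d)$ in which any two adjacent parts contain two consecutive vertices, one from each part.*

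*Proof.* For an interval $I$, let $\partial I$ consist of the first and last vertices of $I$ and all vertices of $I$ that have a neighbour outside $I$. At most $kd$ edges pass over any vertex. An edge that leaves $I$ from a vertex other than the first or last passes over one of those two. Hence
$$|\partial I|\le m:=2kd+2 .$$

Call $Z\subseteq I$ *closed in $I$* if every edge of $F[I]$ that passes over a vertex of $Z$ has an end in $Z$. A union of closed sets is closed. A *frame* of $I$ is a set that is closed in $I$ and contains $\partial I$. The *depth* of $I$ is the largest number of pairwise disjoint edges of $F[I]$ that pass over a common vertex. By hypothesis, the depth is at most $k$.

**Claim.** *An interval $I$ of depth at most $h$ has a frame of size at most $m+m^2+\dots+m^{h+1}$.*

We use induction on $h$. It suffices to find, for each $b\in\partial I$, a set $Z_b$ that contains $b$, is closed in $I$, and has size at most $1+m+\dots+m^h$. The union of these sets is then the required frame.

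If no edge of $F[I]$ passes over $b$, take $Z_b:=\{b\}$. This covers the case $h=0$. Otherwise, choose an edge $aa'$ of $F[I]$ with $a<b<a'$ and with $a$ as small as possible, and let
$$I':=\{z: a<z\le b\}.$$
The edge $aa'$ has no end in $I'$ and passes over every vertex of $I'$. So $I'$ has depth at most $h-1$, and by induction it has a frame $Z'$ of size at most $m+\dots+m^h$. Put $Z_b:=Z'\cup\{a\}$. This set contains $b$, since $b\in\partial I'$.

To see that $Z_b$ is closed in $I$, let $uv$ be an edge of $F[I]$ with $u<z<v$ for some $z\in Z_b$.

- If both ends are in $I'$, then $z\in Z'$. Since $Z'$ is closed in $I'$, it contains $u$ or $v$.
- If exactly one end is in $I'$, then that end lies in $\partial I'\subseteq Z'$.
- If neither end is in $I'$, then $a\le z\le b$ forces $u\le a$ and $v>b$. So $uv$ passes over $b$, and $u=a$ by the choice of $a$.

This proves the claim. In particular, every interval $I$ has a frame $Z(I)$ of size at most $2m^{k+1}=w(k,d)$.

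The *gaps* of $I$ are the maximal intervals contained in $I\setminus Z(I)$. We observe:

$(\ast)$ *If an edge has exactly one end in a gap of $I$, then its other end is in $Z(I)$.*

Indeed, the other end is not outside $I$, because $\partial I\subseteq Z(I)$. It is not in another gap, because $Z(I)$ is closed in $I$.

Now build the partition recursively, starting with $I=V(F)$: make $Z(I)$ a part, and recurse on each gap of $I$. Any two intervals in the recursion are either disjoint, or one lies inside a gap of the other. So the partition is non-crossing.

Let $uv$ be an edge whose ends lie in different parts, and let $I$ be the smallest interval in the recursion that contains both ends. One end, say $v$, lies in a gap $L$ of $I$, and $u\notin L$ by the choice of $I$. Thus $v\in\partial L\subseteq Z(L)$, and $u\in Z(I)$ by $(\ast)$. The first vertex of $L$ lies in $Z(L)$, and the vertex just before it lies in $Z(I)$. These are the required consecutive vertices. $\square$

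**Lemma 4.** *Let $G$ be a subgraph of a $k$-nearly embeddable graph, and suppose that $G$ has maximum degree at most $d$. Then $G$ has a partition of width at most $w(k,d)$ whose quotient has genus at most $k$.*

*Proof.* Let $F=F_0\cup\dots\cup F_p$ be the $k$-nearly embeddable graph, with notation as in Section 2. Deleting edges preserves near embeddability, so we may assume that $F$ consists of $G$ and some isolated vertices. It suffices to partition $F$, since restricting a partition to $V(G)$ only shrinks the parts and the quotient.

Consider a non-empty vortex $F_i$ with path-decomposition $(W_1,\dots,W_n)$. For each $v\in V(F_i)$ choose an index $t(v)$ with $v\in W_{t(v)}$, taking $t(x_j)=j$. Order $V(F_i)$ by $t(v)$, breaking ties arbitrarily. Then $x_1<\dots<x_n$.

Suppose that an edge $uv$ of $F_i$ passes over $z$, so that $t(u)\le t(z)\le t(v)$. Since $u$ and $v$ share a bag, the bags that meet $\{u,v\}$ are consecutive. Hence $W_{t(z)}$ contains $u$ or $v$. As $|W_{t(z)}|\le k$, Lemma 3 applies to $F_i$.

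Let $\mathcal P$ consist of the parts given by Lemma 3 for all the vortices, together with a singleton part for each vertex that is in no vortex.

We draw a multigraph $F'$ with vertex set $V(F)$ in $\Sigma$. Start with $F_0$. For each vortex $F_i$, regard $D_i$ as a round disc and do the following.

1. Place the vertices of $V(F_i)\setminus V(F_0)$ on the boundary of $D_i$, so that all of $V(F_i)$ appears around $D_i$ in the chosen order.
2. Join each two consecutive vertices of $F_i$ by an arc of the boundary.
3. For each part $\{z_1<\dots<z_q\}$ in $F_i$, draw the straight chords $z_1z_2,\dots,z_{q-1}z_q$.

The partition of each vortex is non-crossing, so no two chords cross. Thus $F'$ is embedded in $\Sigma$. Every part of $\mathcal P$ induces a connected subgraph of $F'$, so $F'/\mathcal P$ is a minor of $F'$ and has genus at most $k$.

Every edge of $F_0$ is an edge of $F'$. By Lemma 3, any two parts joined by a vortex edge are also joined by a boundary arc. Hence $F/\mathcal P$ is a subgraph of $F'/\mathcal P$. $\square$

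## 4. Proof of Theorem 2

We may assume that $\Delta\ge1$. Let $k$ be given by Theorem A, and put
$$d:=2k\Delta,\qquad s:=d\Delta,\qquad w:=w(k,d),\qquad c':=(s+1)w,\qquad g:=2ks+10ksd .$$
Note that $5ks=\tfrac52d^2\le w$. We prove the following statement by induction on $|V(G)|$. Theorem 2 is the case $R=\varnothing$.

> *Let $G$ be an $X$-minor-free graph of maximum degree at most $\Delta$, and let $R\subseteq V(G)$ with $|R|\le s$. Then $G$ has a partition $\mathcal P$ of width at most $c'$ such that $G/\mathcal P\in\mathcal J_g$ and $R$ meets at most one part.*

This is trivial if $G$ has no vertices. Otherwise we may assume that $R\neq\varnothing$, by adding a vertex to $R$ if necessary.

**Step 1: choose a core that contains $R$.** Take a tree-decomposition $(B_x:x\in V(T))$ of $G$ from Theorem A, and root $T$ anywhere. Choose a set $M$ of at most $s$ nodes whose bags cover $R$, and let $Y$ be the closure of $M$ under taking lowest common ancestors.

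Under the ancestor relation, $Y$ forms a rooted tree in which every node outside $M$ has at least two children. Hence $|Y|\le 2s$.

Each component of $T-Y$ is joined to $Y$ by at most two edges. Indeed, at most one edge goes up from the component. At most one goes down, since two nodes of $Y$ whose parents are in the component would have their lowest common ancestor in the component.

Let $B:=\bigcup_{y\in Y}B_y$, so that $R\subseteq B$. For a component $C$ of $G-B$, let $N(C)$ be the set of vertices of $B$ that have a neighbour in $C$. The nodes whose bags meet $C$ lie in a single component of $T-Y$. So $N(C)$ is covered by the adhesion sets of the at most two edges leaving that component, and
$$|N(C)|\le 2k .$$

Let $G^*$ be obtained from $G[B]$ by making $N(C)$ a clique for every component $C$ of $G-B$. Each edge of $G$ at a vertex $v\in B$ accounts for at most $2k$ neighbours of $v$ in $G^*$. So $G^*$ has maximum degree at most $d$.

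**Step 2: partition the core.** Let $A\subseteq B$ consist of $R$ and, for each $y\in Y$, the apex vertices of the torso at $y$ and the adhesion set of the edge from $y$ to its parent (if $y$ has a parent). Then
$$|A|\le s+2s\cdot 2k\le 5ks\le w .$$

For distinct $y,y'\in Y$, the path between them in $T$ uses the edge from one of them to its parent. So every path in $G$ from $B_y$ to $B_{y'}$ meets $A$. In particular, the sets $B_y\setminus A$, for $y\in Y$, are pairwise disjoint.

Let $uv$ be an edge of $G^*-A$. Then $G$ has a path from $u$ to $v$ with no internal vertex in $B$. This path avoids $A$, so $u$ and $v$ lie in the same set $B_y\setminus A$. Either the path is a single edge, or its interior lies in one component of $G-B_y$, in which case $u$ and $v$ lie in the adhesion set of one edge at $y$. In both cases, $uv$ is an edge of the torso at $y$.

Thus $G^*-A$ is the disjoint union of the at most $2s$ graphs $G^*[B_y\setminus A]$, each of which is a subgraph of a $k$-nearly embeddable graph. By Lemma 4, $G^*-A$ has a partition of width at most $w$ whose quotient has genus at most $2ks$.

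Add $A$ as one more part. This adds one vertex and at most $d|A|\le 5ksd$ edges to the quotient. We obtain a partition $\mathcal P^*$ of $G^*$ of width at most $w$, with $R$ inside one part, such that $G^*/\mathcal P^*$ has genus at most $g$.

**Step 3: attach the rest by bridges.** For each component $C$ of $G-B$, let

- $S_C$ be the set of vertices of $C$ that have a neighbour in $B$;
- $R_C$ be the set of vertices of $C-S_C$ that have a neighbour in $S_C$.

Then $|S_C|\le\Delta|N(C)|\le d$ and $|R_C|\le\Delta d=s$.

Whenever $S_C\ne\varnothing$, choose a vertex $v_C\in N(C)$ and add all of $S_C$ to the part of $\mathcal P^*$ that contains $v_C$. This gives a partition $\mathcal P_0$ of $G_0:=G[B\cup\bigcup_C S_C]$. A vertex is chosen as $v_C$ for at most $\Delta$ components, so $\mathcal P_0$ has width at most $(1+\Delta d)w=c'$.

This creates no new adjacency between parts. An edge of $G_0$ that leaves $S_C$ ends in $N(C)$, and every vertex of $N(C)$ is equal or adjacent to $v_C$ in $G^*$. So $G_0/\mathcal P_0\subseteq G^*/\mathcal P^*$, and $G_0/\mathcal P_0$ has genus at most $g$.

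Since $B\neq\varnothing$, each graph $C-S_C$ has fewer vertices than $G$. By induction, it has a partition $\mathcal P_C$ of width at most $c'$ whose quotient $J_C$ is in $\mathcal J_g$, and in which $R_C$ meets at most one part. Let
$$\mathcal P:=\mathcal P_0\cup\bigcup_C\mathcal P_C .$$
This is a partition of $G$ of width at most $c'$, with $R$ inside one part.

Every edge of $G$ that leaves $C-S_C$ joins $R_C$ to $S_C$, and each of these two sets meets at most one part. So $G/\mathcal P$ is obtained from the disjoint union of $G_0/\mathcal P_0$ and the graphs $J_C$ by adding at most one edge from each $J_C$ to $G_0/\mathcal P_0$. The added edges are bridges, so they lie in no 2-edge-connected subgraph. Hence $G/\mathcal P\in\mathcal J_g$. $\square$

## 5. Proof of Theorem 1

Take $g$ and $c'$ from Theorem 2. Let $\ell:=\max\{2g,3\}$, and let $P_\infty$ be the two-way infinite path. We show by induction on $|V(J)|$ that every $J\in\mathcal J_g$ satisfies $J\subseteq H\boxtimes P_\infty\boxtimes K_\ell$ for some planar graph $H$ of treewidth at most 3.

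If $J$ has genus at most $g$, this is Theorem B. Otherwise $J$ is not 2-edge-connected, so $V(J)$ splits into non-empty sets $V_1$ and $V_2$ with at most one edge between them. By induction, embed each $J[V_i]$ in $H_i\boxtimes P_\infty\boxtimes K_\ell$, where $H_i$ is planar and has treewidth at most 3. Let $H$ be the disjoint union of $H_1$ and $H_2$.

If there is an edge $v_1v_2$ with $v_i\in V_i$, translate the second embedding along $P_\infty$ until $v_1$ and $v_2$ have the same $P_\infty$-coordinate, and add to $H$ the edge between their $H$-coordinates. This edge is a bridge of $H$, so $H$ remains planar and of treewidth at most 3. This completes the induction.

Now let $G$ be $X$-minor-free with maximum degree at most $\Delta$. By Theorem 2, for some $J\in\mathcal J_g$,
$$G\subseteq J\boxtimes K_{c'}\subseteq H\boxtimes P_\infty\boxtimes K_\ell\boxtimes K_{c'}\cong H\boxtimes P_\infty\boxtimes K_{\ell c'} .$$
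Since $G$ is finite, $P_\infty$ can be replaced by a finite subpath. So Theorem 1 holds with $c=\ell c'$. $\square$

## 6. Remarks

**The constant.** The proof gives $g=O(k^3\Delta^3)$ and $c=(2k\Delta)^{O(k)}$, where $k$ depends only on $X$. So $c$ is polynomial in $\Delta$ for fixed $X$. I have not optimised $c$, and do not claim that it improves on the constant implicit in [1].

**Weak colouring numbers.** Given a linear order of $V(G)$, a vertex $u$ is *weakly $r$-reachable* from $v$ if $u$ is the least vertex on some path of length at most $r$ from $v$ to $u$. The number $\operatorname{wcol}_r(G)$ is the minimum, over all orders, of the largest number of vertices weakly $r$-reachable from one vertex.

Joret and Micek [12] proved that planar graphs $H$ of treewidth at most 3 (equivalently, graphs of simple treewidth at most 3) satisfy $\operatorname{wcol}_r(H)=O(r^2\log r)$. Order $H\boxtimes P\boxtimes K_c$ by its $H$-coordinate, using an optimal order of $H$. If $u$ is weakly $r$-reachable from $v$, then the same holds for their $H$-coordinates, and their $P$-coordinates are at distance at most $r$. So the graphs in Theorem 1 satisfy, for $r\ge2$,
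$$\operatorname{wcol}_r(G)\le c(2r+1)\operatorname{wcol}_r(H)=O_{X,\Delta}(r^3\log r).$$

**Treewidth 2.** It is asked in [1] whether treewidth 3 can be replaced by treewidth 2. The quotient constructed in Section 4 has maximum degree at most $c'\Delta$, and the gluing in Section 5 also preserves treewidth at most 2. So the answer is yes for all $X$ and $\Delta$ if and only if it is yes for bounded-degree graphs on every fixed surface.

## References

[1] V. Dujmović, R. Hickingbotham, P. Morin and D. R. Wood. Treewidth 3 in the product structure theorem for bounded degree graphs in minor-closed classes. arXiv:2611.24544, 2026.

[2] V. Dujmović, G. Joret, P. Micek, P. Morin, T. Ueckerdt and D. R. Wood. Planar graphs have bounded queue-number. *J. ACM* 67(4), Article 22, 2020.

[3] M. Distel, R. Hickingbotham, T. Huynh and D. R. Wood. Improved product structure for graphs on surfaces. *Discrete Math. Theor. Comput. Sci.* 24(2), #6, 2022.

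[4] V. Dujmović, L. Esperet, P. Morin, B. Walczak and D. R. Wood. Clustered 3-colouring graphs of bounded degree. *Combin. Probab. Comput.* 31(1):123–135, 2022.

[5] F. Illingworth, A. Scott and D. R. Wood. Product structure of graphs with an excluded minor. arXiv:2104.06627.

[6] N. Robertson and P. D. Seymour. Graph minors. XVI. Excluding a non-planar graph. *J. Combin. Theory Ser. B* 89(1):43–76, 2003.

[7] R. Diestel, K. Kawarabayashi, T. Müller and P. Wollan. On the excluded minor structure theorem for graphs of large tree-width. *J. Combin. Theory Ser. B* 102(6):1189–1210, 2012.

[8] R. Campbell, K. Clinch, M. Distel, J. P. Gollin, K. Hendrey, R. Hickingbotham, T. Huynh, F. Illingworth, Y. Tamitegama, J. Tan and D. R. Wood. Product structure of graph classes with bounded treewidth. arXiv:2206.02395.

[9] G. Ding and B. Oporowski. Some results on tree decomposition of graphs. *J. Graph Theory* 20(4):481–499, 1995.

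[10] F. V. Fomin, D. Lokshtanov, N. Misra and S. Saurabh. Planar $\mathcal F$-deletion: approximation, kernelization and optimal FPT algorithms. *Proc. FOCS 2012*; arXiv:1204.4230.

[11] V. Dujmović, P. Morin and D. R. Wood. Layered separators in minor-closed graph classes with applications. *J. Combin. Theory Ser. B* 127:111–147, 2017.

[12] G. Joret and P. Micek. Improved bounds for weak coloring numbers. *Electron. J. Combin.* 29(1), P1.60, 2022.
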